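\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\V{\mathcal V}
\def\si{\sigma}
\def\ep{\varepsilon}
\numberwithin{equation}{section}

\title{A short proof of the sharp second order Poincar\'e--Sobolev inequalities in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 26D10, 46E35.}
\footnotetext{\emph{Key words and phrases}: hyperbolic space, Poincar\'e--Sobolev inequality, Rellich inequality, Adams inequality, Hardy identity.}}

\begin{abstract}
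V.~H.~Nguyen proved that the sharp second order Poincar\'e inequality in $\H^n$, $n\geq 5$, remains true after adding a Rellich or a Sobolev term with the sharp Euclidean constant. He also obtained Adams inequalities of the same kind in $\H^4$. These results rest on a comparison between the hyperbolic and Euclidean Laplacians of equimeasurable radial functions, which he established by a long computation. We give a short proof of the comparison in every dimension $n\geq4$, and deduce the inequalities from it. The proof applies the one-dimensional Hardy identity to the flux through spheres and completes one square.
\end{abstract}

\section{Introduction}

We work in the $n$-dimensional hyperbolic space $\H^n$, with metric $g$ of curvature $-1$, volume $V_g$ and Laplace--Beltrami operator $\Delta_g$. Fix an origin $0\in\H^n$. We write $\rho(x)$ for the distance from $0$ to $x$, $\V(x)$ for the volume of a geodesic ball of radius $\rho(x)$, and $\si_n$ for the volume of the Euclidean unit ball. The symbol $\|\cdot\|_2$ stands for the $L^2$ norm on $\H^n$, $\R^n$ or $(0,\infty)$, according to the domain of the function.

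The spectrum of $-\Delta_g$ starts at $(n-1)^2/4$, and the resulting Poincar\'e inequality admits remainder terms. Mancini and Sandeep \cite{ManS} added a critical Sobolev term to it, and in dimension three this term carries the Euclidean constant, by a theorem of Benguria, Frank and Loss \cite{BFL}. For $L^p$ versions with the Euclidean constant, see Nguyen \cite{N1} and Do, Ganguly, Lam and Lu \cite{DGLL}. At second order the Poincar\'e inequality says that
\[
Q(u):=\|\Delta_g u\|_2^2-\Lambda\|u\|_2^2\geq0,\qquad \Lambda:=\frac{(n-1)^4}{16}.
\]
It holds on $W^{2,2}(\H^n)$, the completion of $C_0^\infty(\H^n)$ in the norm $\|\Delta_gu\|_2$. Remainders of Hardy and Rellich type were found in \cite{BGG,BGR}, and Lu and Yang \cite{LY} proved Poincar\'e--Sobolev inequalities for the GJMS operators.

The purpose of this paper is to give a short proof of the main results of Nguyen \cite{N2}, which are the four theorems below. The first two bound $Q$ from below.

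\begin{theorem}[Nguyen]\label{Rellich}
If $n\geq5$ and $u\in W^{2,2}(\H^n)$, then
\begin{equation}\label{eq:Rellich}
Q(u)\geq\frac{n^2(n-4)^2}{16}\int_{\H^n}\frac{u^2}{(\V/\si_n)^{4/n}}\,dV_g .
\end{equation}
The constant on the right cannot be increased, even for $u\in C_0^\infty(\H^n)$.
\end{theorem}

Let $S_2(n,2)$ be the best constant in the Euclidean Sobolev inequality \eqref{eq:E1} below.

\begin{theorem}[Nguyen]\label{Sobolev}
If $n\geq5$ and $u\in W^{2,2}(\H^n)$, then
\begin{equation}\label{eq:Sobolev}
Q(u)\geq S_2(n,2)\Big(\int_{\H^n}|u|^{\frac{2n}{n-4}}\,dV_g\Big)^{\frac{n-4}n}.
\end{equation}
The constant on the right cannot be increased, even for $u\in C_0^\infty(\H^n)$.
\end{theorem}

In dimension four, where $\Lambda=81/16$, powers are replaced by exponentials. Related inequalities appear in \cite{LY4,NN2}.

\begin{theorem}[Nguyen]\label{Adams}
For each $\lambda<81/16$ there is $C_\lambda$ such that every $u\in W^{2,2}(\H^4)$ with $\|\Delta_gu\|_2^2-\lambda\|u\|_2^2\leq1$ satisfies
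\begin{equation}\label{eq:Adams}
\int_{\H^4}\big(e^{32\pi^2u^2}-1\big)\,dV_g\leq C_\lambda .
\end{equation}
There is also $C$ such that every radial $u\in W^{2,2}(\H^4)$ with $Q(u)\leq1$ satisfies
\begin{equation}\label{eq:exact}
\int_{\H^4}\frac{e^{32\pi^2u^2}-1}{(1+|u|)^2}\,dV_g\leq C\|u\|_2^2 .
\end{equation}
The last assertion fails if $(1+|u|)^2$ is replaced by $(1+|u|)^p$ with $p<2$.
\end{theorem}

The difficulty in all three theorems lies in the following comparison.

\begin{theorem}[Nguyen]\label{key}
Let $n\geq4$, let $u=v(\V)\in W^{2,2}(\H^n)$ be radial, and put $u_e(y)=v(\si_n|y|^n)$ for $y\in\R^n$. Then $u_e\in W^{2,2}(\R^n)$ and
\[
Q(u)\geq\int_{\R^n}(\Delta u_e)^2\,dy .
\]
\end{theorem}

The proof in \cite{N2} expands both Laplacians and arrives at an inequality of degree four in the volume of a ball \cite[Lemma 3.2]{N2}. That inequality is settled by three successive differentiations, an auxiliary lower bound for the volume, and a sign check on a polynomial whose coefficients depend on $n$. An estimate from \cite{N1} and weighted Hardy and Rellich inequalities then finish the argument. We know of no other proof of Theorem \ref{key}.

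We never expand the Laplacians. Let $w(s)$ be the flux of $-\nabla_gu$ out of the ball of volume $s$. Then $\|\Delta_gu\|_2=\|w'\|_2$ and $\|\Delta u_e\|_2=\|(\beta w)'\|_2$, where $\beta$ is the squared ratio of the Euclidean and hyperbolic isoperimetric profiles. Hardy's identity writes each of these two energies as the integral of a sum of two squares. In that form they can be compared pointwise, with room left for the Poincar\'e term.

Several ingredients come from earlier work. The function $u_e$ and the passage to Euclidean inequalities are Nguyen's \cite{N1,N2}. The reduction to radial functions is Talenti's comparison principle \cite{T}, which Ng\^o and Nguyen \cite{NN1,NN2} carried over to $\H^n$. The closest argument to ours is in \cite{N3}, where Hardy's \emph{inequalities} are applied to $w$ and $v$. This yields Lorentz space versions of Theorem \ref{Rellich}, in a range of exponents that excludes $L^2$ (see Remark \ref{rem}). The new step here is to keep the remainder in Hardy's inequality for both fluxes, and to use the hyperbolic remainder to control the Euclidean one. Our proofs do not rely on any result of these papers.

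Section 2 sets up the volume coordinate and collects the classical facts that we need. Theorem \ref{key} is proved in Section 3, and Theorems \ref{Rellich}--\ref{Adams} are deduced in Section 4.

\section{Preliminaries}

For $s>0$, let $t$ and $r$ be the radii of the balls of volume $s$ in $\H^n$ and in $\R^n$, and let $I(s)$ and $J(s)$ be the areas of their boundaries:
\[
s=n\si_n\int_0^t\sinh^{n-1}\tau\,d\tau=\si_nr^n,\qquad I=n\si_n\sinh^{n-1}t,\qquad J=n\si_nr^{n-1}.
\]
Primes denote derivatives in $s$. Since $ds=I\,dt=J\,dr$, we have
\begin{equation}\label{eq:IJ}
I'=(n-1)\coth t,\qquad \frac{sJ'}{J}=\frac{n-1}n .
\end{equation}
A function $v$ on $(0,\infty)$ and the radial functions $u=v(\V)$ and $u_e=v(\si_n|y|^n)$ all have the same distribution. Away from the origin,
\begin{equation}\label{eq:Lap}
\Delta_gu=(I^2v')'\quad\text{at }s=\V(x),\qquad \Delta u_e=(J^2v')'\quad\text{at }s=\si_n|y|^n.
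\end{equation}

Hardy's inequalities \cite[Theorems 327 and 328]{HLP} state that, for $\phi\in L^2(0,\infty)$, the functions $s^{-1}\int_0^s\phi(\tau)\,d\tau$ and $\int_s^\infty\phi(\tau)\,d\tau/\tau$ have $L^2$ norm at most $2\|\phi\|_2$. For $f\in L^2(0,\infty)$ we define
\begin{equation}\label{eq:G}
w(s)=\int_0^sf(\tau)\,d\tau,\qquad Gf(s)=\int_s^\infty\frac{w(\tau)}{I(\tau)^2}\,d\tau .
\end{equation}
By \eqref{eq:IJ} we have $I\geq(n-1)s$, so Hardy's inequalities show that $G$ is a bounded operator on $L^2(0,\infty)$. We also need the classical identity behind the first of these inequalities.

\begin{lemma}\label{Hardy}
Let $w$ be locally absolutely continuous on $(0,\infty)$, and put $Y=w/(2s)$ and $X=w'-Y$. If $X,Y\in L^2(0,\infty)$, then $\|w'\|_2^2=\int_0^\infty(X^2+Y^2)\,ds$.
\end{lemma}

\begin{proof}
Since $(sY^2)'=XY$ is integrable, $sY^2$ has limits at $0$ and at $\infty$. Both limits vanish because $Y^2$ is integrable. Thus $X$ and $Y$ are orthogonal, and $w'=X+Y$.
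\end{proof}

The next lemma is used only to pass from radial functions to general ones. For a function $u$ on $\H^n$, let $\mu(\tau)=V_g(\{|u|>\tau\})$, and let $u^*(s)=\sup\{\tau>0:\mu(\tau)>s\}$, with $\sup\emptyset=0$, be its decreasing rearrangement. Recall that $u^*$ is equimeasurable with $|u|$, that $\|u_1^*-u_2^*\|_2\leq\|u_1-u_2\|_2$, and that $\int|u_1u_2|\,dV_g\leq\int_0^\infty u_1^*u_2^*\,ds$ (the Hardy--Littlewood inequality); see \cite[Chapter 3]{LL}. The isoperimetric inequality \cite[\S10]{BZ} says that a bounded smooth open subset of $\H^n$ of volume $s$ has boundary area at least $I(s)$.

\begin{lemma}[Talenti's comparison principle]\label{Talenti}
If $u\in W^{2,2}(\H^n)$ and $f=(\Delta_gu)^*$, then $u^*\leq Gf$.
\end{lemma}

\begin{proof}
We recall the standard argument. Both sides depend continuously in $L^2$ on $u\in W^{2,2}(\H^n)$, so we may assume $u\in C_0^\infty(\H^n)$. Put $v=Gf$. By Sard's theorem, almost every $\tau\in(0,\max|u|)$ is a regular value of $|u|$. For such $\tau$, the isoperimetric and Cauchy--Schwarz inequalities give
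\[
I(\mu(\tau))^2\leq\int_{\{|u|=\tau\}}|\nabla_gu|\int_{\{|u|=\tau\}}\frac1{|\nabla_gu|}\leq w(\mu(\tau))\Big(-\frac{d\mu}{d\tau}\Big).
\]
Here we used the divergence theorem and the Hardy--Littlewood inequality for the first factor, and the coarea formula for the second. Thus $\frac d{d\tau}v(\mu(\tau))\geq1$ almost everywhere. As $v\circ\mu$ is nonnegative and nondecreasing, it follows that $v(\mu(\tau))\geq\tau$ for $0<\tau<\max|u|$. Hence $\mu(\tau)>s$ implies $\tau\leq v(s)$, which is the claim.
\end{proof}

Finally, we state the Euclidean inequalities, for $U\in W^{2,2}(\R^n)$. If $n\geq5$, the Rellich inequality \cite{DH} and the Sobolev inequality \cite{L} read
\begin{equation}\label{eq:E1}
\|\Delta U\|_2^2\geq\frac{n^2(n-4)^2}{16}\int_{\R^n}\frac{U^2}{|y|^4}\,dy,\qquad
\|\Delta U\|_2^2\geq S_2(n,2)\Big(\int_{\R^n}|U|^{\frac{2n}{n-4}}dy\Big)^{\frac{n-4}n}.
\end{equation}
Both constants are optimal on $C_0^\infty(\R^n)$. If $n=4$, then by Masmoudi and Sani \cite{MasS} there is an absolute constant $C$ such that, for all $\kappa>0$,
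\begin{align}
\int_{\R^4}\big(e^{32\pi^2U^2}-1\big)\,dy&\leq C/\kappa &&\text{if }\ \|\Delta U\|_2^2+\kappa\|U\|_2^2\leq1,\label{eq:E2}\\
\int_{\R^4}\frac{e^{32\pi^2U^2}-1}{(1+|U|)^2}\,dy&\leq C\|U\|_2^2 &&\text{if }\ \|\Delta U\|_2\leq1.\label{eq:E3}
\end{align}
In \eqref{eq:E2}, the general case is a dilation of the case $\kappa=1$.

\section{Proof of Theorem \ref{key}}

Define two functions of $s$ by
\[
\beta=\Big(\frac JI\Big)^2=\Big(\frac r{\sinh t}\Big)^{2(n-1)},\qquad\theta=\tanh^2t\in(0,1).
\]
The following three bounds contain all the geometry that we need.

\begin{lemma}\label{bounds}
If $n\geq4$, then for all $s>0$,
\[
\text{\rm(a)}\ \ \Big(\frac{(n-1)s}{I}\Big)^2\leq\theta,\qquad
\text{\rm(b)}\ \ 2s|\beta'|\leq\beta\theta,\qquad
\text{\rm(c)}\ \ \beta^2\leq1-\theta .
\]
\end{lemma}

\begin{proof}
We use the formula
\begin{equation}\label{eq:der}
\frac d{dt}\,\frac{\sinh^nt}{\cosh^at}=(n-a\theta)\cosh^{1-a}t\,\sinh^{n-1}t .
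\end{equation}
First take $a=1$. Since $\theta$ increases with $t$, integration gives
\[
(n-\theta)\int_0^t\sinh^{n-1}\tau\,d\tau\leq\frac{\sinh^nt}{\cosh t}\leq n\int_0^t\sinh^{n-1}\tau\,d\tau .
\]
In terms of $h=sI'/I=(n-1)s/(I\tanh t)$, this reads
\[
\frac{n-1}n\leq h\leq\frac{n-1}{n-\theta}.
\]
In particular $h\leq1$, which is (a). Also $0\leq h-\frac{n-1}n\leq\frac{(n-1)\theta}{n(n-\theta)}\leq\frac\theta n$. By \eqref{eq:IJ}, therefore, $2s|\beta'|/\beta=4\big(h-\frac{n-1}n\big)\leq4\theta/n\leq\theta$, which is (b).

Now take $a=2/3$. By Bernoulli's inequality,
\[
n-\tfrac23\theta\geq n(1-\theta/6)\geq n(1-\theta)^{1/6}=n\cosh^{-1/3}t .
\]
So the right side of \eqref{eq:der} is at least $n\sinh^{n-1}t$, and integration gives $r^n\leq\sinh^nt\,\cosh^{-2/3}t$. Hence $\beta\leq(\cosh t)^{-\frac{4(n-1)}{3n}}\leq1/\cosh t$, which is (c).
\end{proof}

We state the comparison in terms of $G$, so that it also combines directly with Lemma \ref{Talenti}.

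\begin{proposition}\label{main}
Let $n\geq4$, $f\in L^2(0,\infty)$, $v=Gf$ and $U(y)=v(\si_n|y|^n)$. Then $U\in W^{2,2}(\R^n)$ and
\begin{equation}\label{eq:main}
\|\Delta U\|_2^2+\Lambda\|U\|_2^2\leq\|f\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ be as in \eqref{eq:G}, so that $w'=f$, $-I^2v'=w$ and $-J^2v'=\beta w$. Put $Y=w/(2s)$ and $X=w'-Y$. Both lie in $L^2$ by the first Hardy inequality. The corresponding functions for $\beta w$ are $\beta Y$ and $\beta X+2s\beta'Y$, which lie in $L^2$ by (b) and (c). Applying Lemma \ref{Hardy} to $w$ and to $\beta w$, we get
\begin{align*}
\|f\|_2^2&=\int_0^\infty(X^2+Y^2)\,ds,\\
\|(\beta w)'\|_2^2&=\int_0^\infty\big((\beta X+2s\beta'Y)^2+\beta^2Y^2\big)\,ds
\leq\int_0^\infty(1-\theta)\big((|X|+\theta|Y|)^2+Y^2\big)\,ds,
\end{align*}
where the inequality uses (b) and (c). By the second Hardy inequality and (a),
\[
\Lambda\|v\|_2^2\leq4\Lambda\|sv'\|_2^2=\int_0^\infty\Big(\frac{(n-1)s}I\Big)^4Y^2\,ds\leq\int_0^\infty\theta^2Y^2\,ds .
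\]
Adding the last two estimates and using the identity
\[
(1-\theta)\big((|X|+\theta|Y|)^2+Y^2\big)+\theta^2Y^2=X^2+Y^2-\theta\big(|X|-(1-\theta)|Y|\big)^2,
\]
we obtain
\begin{equation}\label{eq:1D}
\|(\beta w)'\|_2^2+\Lambda\|v\|_2^2\leq\|f\|_2^2 .
\end{equation}

It remains to interpret \eqref{eq:1D} in $\R^n$. The functions $U$ and $F(y)=(\beta w)'(\si_n|y|^n)$ belong to $L^2(\R^n)$, and $-\Delta U=F$ away from the origin by \eqref{eq:Lap}. The distribution $\Delta U+F$ is thus supported at the origin, so its Fourier transform is a polynomial $P$. Moreover $P(\xi)/(1+|\xi|^2)\in L^2(\R^n)$, which forces $P=0$ because $n\geq4$. Hence $-\Delta U=F$ on all of $\R^n$. It follows that $U\in W^{2,2}(\R^n)$, and \eqref{eq:1D} is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Write $-\Delta_gu=f(\V)$. If $u\in C_0^\infty(\H^n)$, the divergence theorem gives $-I(s)^2v'(s)=\int_0^sf$, and $v$ vanishes for large $s$. Hence $v=Gf$. This identity extends to all radial $u\in W^{2,2}(\H^n)$, since $G$ is bounded and an approximating sequence in $C_0^\infty(\H^n)$ can be averaged over rotations. Now apply Proposition \ref{main}, in which $U=u_e$, $\|U\|_2=\|u\|_2$ and $\|f\|_2=\|\Delta_gu\|_2$.
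\end{proof}

\section{Proofs of the main theorems}

Let $n\geq4$ and $u\in W^{2,2}(\H^n)$. Take $f=(\Delta_gu)^*$, and let $v$ and $U$ be as in Proposition \ref{main}. By Lemma \ref{Talenti} we have $u^*\leq v$, and in particular $\|u\|_2\leq\|U\|_2$. So \eqref{eq:main} gives
\begin{equation}\label{eq:transfer}
\|\Delta U\|_2^2+(\Lambda-\lambda)\|U\|_2^2\leq\|\Delta_gu\|_2^2-\lambda\|u\|_2^2,\qquad0\leq\lambda\leq\Lambda .
\end{equation}
For $\lambda=\Lambda$ this says that $\|\Delta U\|_2^2\leq Q(u)$.

\subsection{Proof of Theorems \ref{Rellich} and \ref{Sobolev}}

By the Hardy--Littlewood inequality and $u^*\leq v$,
\[
\int_{\H^n}\frac{u^2}{(\V/\si_n)^{4/n}}\,dV_g\leq\int_0^\infty\frac{v(s)^2}{(s/\si_n)^{4/n}}\,ds=\int_{\R^n}\frac{U^2}{|y|^4}\,dy .
\]
Similarly, $\int_{\H^n}|u|^{\frac{2n}{n-4}}dV_g\leq\int_{\R^n}|U|^{\frac{2n}{n-4}}dy$. Since $\|\Delta U\|_2^2\leq Q(u)$, the two inequalities in \eqref{eq:E1} yield \eqref{eq:Rellich} and \eqref{eq:Sobolev}.

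For the sharpness, let $\varphi\in C_0^\infty(\R^n)$ and put $u_\ep(y)=\ep^{2-n/2}\varphi(y/\ep)$ in normal coordinates $y$ at the origin. In these coordinates $g$ is Euclidean to first order at $0$, and $\V\sim\si_n|y|^n$. As $\ep\to0$, therefore, $Q(u_\ep)\to\|\Delta\varphi\|_2^2$, while the right sides of \eqref{eq:Rellich} and \eqref{eq:Sobolev} tend to the right sides in \eqref{eq:E1} with $U=\varphi$. A larger constant in either theorem would contradict the optimality of \eqref{eq:E1}. \qed

\begin{remark}\label{rem}
For Theorem \ref{Rellich} alone one may discard $X$, in the manner of \cite{N3}, and then (b) is not needed. Indeed, (c) gives $\beta^2+\theta^2\leq1$, so
\[
\|f\|_2^2-\Lambda\|v\|_2^2\geq\int_0^\infty(1-\theta^2)Y^2\,ds\geq\int_0^\infty\beta^2Y^2\,ds=\frac{n^2}4\int_{\R^n}\frac{|\nabla U|^2}{|y|^2}\,dy .
\]
By the weighted Hardy inequality \cite{DH}, the last integral is at least $\frac{(n-4)^2}4\int_{\R^n}U^2|y|^{-4}dy$. It is the term $X$ that lets us reach the full energy $\|\Delta U\|_2^2$, which we use for the other theorems.
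\end{remark}

\subsection{Proof of Theorem \ref{Adams}}

Increasing $\lambda$ enlarges the class of admissible functions, so we may assume $0\leq\lambda<81/16$. By \eqref{eq:transfer}, $U$ satisfies the hypothesis of \eqref{eq:E2} with $\kappa=81/16-\lambda$. Together with $u^*\leq v$, this gives \eqref{eq:Adams}. If $u$ is radial and $Q(u)\leq1$, then $\|\Delta u_e\|_2\leq1$ by Theorem \ref{key}. Since $u$ and $u_e$ have the same distribution, \eqref{eq:exact} is \eqref{eq:E3} for $u_e$.

To see that the power $2$ cannot be lowered, we use a logarithmic test function of Moser type. Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For small $\ep>0$, put
\[
u_\ep=-\chi(\rho)\ln(\ep^2+\rho^2),\qquad L=\ln(1/\ep).
\]
For $\rho\leq1$ we have
\[
-\Delta_gu_\ep=\frac{4\rho^2+8\ep^2}{(\ep^2+\rho^2)^2}+O(1),\qquad dV_g=2\pi^2\rho^3\big(1+O(\rho^2)\big)\,d\rho,
\]
and for $\rho\geq1$ the function $\Delta_gu_\ep$ is bounded uniformly in $\ep$. Hence $\|u_\ep\|_2=O(1)$ and $Q(u_\ep)=32\pi^2L+O(1)$. The radial function $z=u_\ep/\sqrt{Q(u_\ep)}$ then has $Q(z)=1$ and $\|z\|_2^2=O(1/L)$. On the ball $\{\rho\leq\ep\}$, whose volume is comparable to $e^{-4L}$, we have $u_\ep=2L+O(1)$ and so $32\pi^2z^2=4L+O(1)$. Therefore, with $c>0$ independent of $\ep$,
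\[
\frac1{\|z\|_2^2}\int_{\H^4}\frac{e^{32\pi^2z^2}-1}{(1+|z|)^p}\,dV_g\geq c\,L^{1-p/2}.
\]
If $p<2$, the right side tends to infinity as $\ep\to0$. \qed

\begin{thebibliography}{99}

\bibitem{BFL} R.~D. Benguria, R.~L. Frank and M. Loss, \emph{The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. \textbf{15} (2008), 613--622.

\bibitem{BGG} E. Berchio, D. Ganguly and G. Grillo, \emph{Sharp Poincar\'e--Hardy and Poincar\'e--Rellich inequalities on the hyperbolic space}, J. Funct. Anal. \textbf{272} (2017), 1661--1703.

\bibitem{BGR} E. Berchio, D. Ganguly and P. Roychowdhury, \emph{Hardy--Rellich and second order Poincar\'e identities on the hyperbolic space via Bessel pairs}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No.~130.

\bibitem{BZ} Yu.~D. Burago and V.~A. Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

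\bibitem{DH} E.~B. Davies and A.~M. Hinz, \emph{Explicit constants for Rellich inequalities in $L_p(\Omega)$}, Math. Z. \textbf{227} (1998), 511--523.

\bibitem{DGLL} A.~X. Do, D. Ganguly, N. Lam and G. Lu, \emph{Optimal AB-program for Poincar\'e--Sobolev and logarithmic Sobolev inequalities on hyperbolic spaces}, arXiv:2611.01161.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{L} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LY4} G. Lu and Q. Yang, \emph{Sharp Hardy--Adams inequalities for bi-Laplacian on hyperbolic space of dimension four}, Adv. Math. \textbf{319} (2017), 567--598.

\bibitem{LY} G. Lu and Q. Yang, \emph{Paneitz operators on hyperbolic spaces and high order Hardy--Sobolev--Maz'ya inequalities on half spaces}, Amer. J. Math. \textbf{141} (2019), 1777--1816.

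\bibitem{ManS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 635--671.

\bibitem{MasS} N. Masmoudi and F. Sani, \emph{Adams' inequality with the exact growth condition in $\R^4$}, Comm. Pure Appl. Math. \textbf{67} (2014), 1307--1335.

\bibitem{NN1} Q.~A. Ng\^o and V.~H. Nguyen, \emph{Sharp constant for Poincar\'e-type inequalities in the hyperbolic space}, arXiv:1607.00154.

\bibitem{NN2} Q.~A. Ng\^o and V.~H. Nguyen, \emph{Sharp Adams--Moser--Trudinger type inequalities in the hyperbolic space}, Rev. Mat. Iberoam. \textbf{36} (2020), 1409--1467.

\bibitem{N1} V.~H. Nguyen, \emph{The sharp Poincar\'e--Sobolev type inequalities in the hyperbolic spaces $\H^n$}, arXiv:1802.08777.

\bibitem{N2} V.~H. Nguyen, \emph{Second order Sobolev type inequalities in the hyperbolic spaces}, arXiv:1805.02055.

\bibitem{N3} V.~H. Nguyen, \emph{The sharp higher order Lorentz--Poincar\'e and Lorentz--Sobolev inequalities in the hyperbolic spaces}, arXiv:2001.03950.

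\bibitem{T} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\end{thebibliography}

\end{document}
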